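\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sm}{\setminus}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sym}{{\rm Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Symmetric Powers of Matroids without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mason's Rank Conjecture asserts that two definitions of a symmetric power of a matroid, one by rank and one by flats, agree. Jackson and Tanigawa recently proved it for second powers and disproved it for higher powers, by dualising the problem and using ideas from rigidity theory. We give short direct proofs of all their main results. The equivalences follow from four elementary lemmas, and the counterexamples to the conjecture come from a single polynomial construction. The same arguments determine exactly when the conjecture holds for a uniform matroid of rank at least three. They also show that it holds for third symmetric powers of all connected matroids, a case which Jackson and Tanigawa left open.
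\end{abstract}

\section{Introduction}

Matroid analogues of the products of multilinear algebra go back to Lov\'asz~\cite{L}, Mason~\cite{M} and Las Vergnas~\cite{LV}. A symmetric power of a vector configuration has several features which make sense for an arbitrary matroid, and each choice of features leads to a different definition. Interest in these definitions was revived by the work of Draisma and Rinc\'on~\cite{DR} and Anderson~\cite{And} on tropical ideals. Jackson and Tanigawa~\cite{JT} then determined how they are related, and in doing so settled a conjecture of Mason.

The purpose of this paper is to prove the theorems of Jackson and Tanigawa by a much shorter route, using only textbook facts about matroids.

\subsection{Symmetric Powers and Mason's Conjecture}

Let $V$ be a finite set of {\em letters}. We write $\sym_k(V)$ for the set of unordered {\em words} of length $k$ over $V$, with repeated letters allowed, and identify $\sym_1(V)$ with $V$. Words are multiplied by concatenation, and $A\cdot B=\{\alpha\cdot\beta:\alpha\in A,\ \beta\in B\}$ for sets of words $A,B$.

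Let $M$ be a matroid on $V$ of rank $r$ with loop set $L_M$, and let $N$ be a matroid on $\sym_k(V)$, where $k\geq 1$. For $X\subseteq V$ we put
\[
\gen{X}=X\cdot\sym_{k-1}(V),
\]
the set of words of length $k$ with a letter in $X$. For a word $\alpha$ of length $i<k$, let $N_\alpha$ be the matroid on $\sym_{k-i}(V)$ in which $A$ is independent when $\alpha\cdot A$ is independent in $N$. Thus $N_\alpha$ is a relabelled restriction of $N$. We say that $N$ {\em respects loops} if every word in $\gen{L_M}$ is a loop of $N$. Mason's conjecture involves three properties of $N$ with respect to $M$.

\begin{description}
\item[Symmetric Q-power:] $N$ respects loops. For each $1\leq i\leq k-1$, the matroid $N_\alpha$ is the same for all $\alpha\in\sym_i(V\sm L_M)$, and it equals $M$ when $i=k-1$.
\item[SP-rank Property:] $\rank N=\binom{r+k-1}{k}$.
\item[Flat Property:] $\gen{F}$ is a flat of $N$ whenever $F$ is a flat of $M$.
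\end{description}

In the terminology of \cite{And,JT}, $N$ is a {\em $k$-th symmetric quasi-power} of $M$ if it has the first property, and a {\em $k$-th symmetric power} if it has the first two. Mason~\cite{M} worked with the first and third properties, and Lov\'asz~\cite{L} with the second and third. The following statement originates in \cite{M} and was formulated as \cite[Conjecture 2.22]{And}.

\begin{conj}[Mason's Rank Conjecture]\label{conj:mason}
A $k$-th symmetric quasi-power of a matroid has the SP-rank Property if and only if it has the Flat Property.
\end{conj}

Anderson~\cite[Proposition 2.21]{And} proved the `only if' direction. Jackson and Tanigawa~\cite{JT} proved the `if' direction for $k=2$ and disproved it for each $k\geq3$. Their theorem for $k=2$ gives several characterisations of second symmetric powers, in the spirit of the characterisations of abstract rigidity matroids in \cite{GSS,Ng} and their duals in \cite{JTtensor}. To prove it, they translate each property into one of $N^*$, introduce a recursive family of canonical subsets of $\sym_k(V)$, encode these by construction trees, and analyse the trees using 0-extension operations.

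We will stay with $N$ and use only the sets $\sym_k(B)$, where $B$ is a base of $M$. Two observations replace the machinery just described. The first is that a word of length two is determined by its set of letters. This gives the `if' direction for $k=2$ in a few lines (Lemmas~\ref{lem:span} and~\ref{lem:indep}). The second is that a non-loop letter can be cancelled from $N$ without losing the SP-rank Property, because $B$ can be chosen to contain that letter (Lemma~\ref{lem:cancel}). Cancelling letters in $N$ recovers $M$, and cancelling them in $N/\gen{F}$ shows that $\gen{F}$ is a flat.

Several ingredients are known. That $\sym_k(B)$ spans a quasi-power is the basis of Mason's upper bound on the rank, see \cite[Section 2.2]{And}. Anderson~\cite{And} showed that symmetric powers give rise to symmetric powers of lower degree and of minors; we use the same two reductions under weaker hypotheses. Our computation of the rank of $\gen{X}$ is the one made by Nakajima~\cite[Lemma 3.4]{Nak} for the V\'amos matroid and $k=2$. Finally, the complement of $\sym_k(B)$ is a lex-min canonical subset for $M^*$ in the sense of \cite{JT}, so Lemma~\ref{lem:indep} is dual to a special case of \cite[Lemma 6.1]{JT}. The point is that this case needs no induction and is the only case required.

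Section~\ref{sec:properties} defines the remaining properties and states the results. Section~\ref{sec:counter} contains the counterexamples. We prove the four lemmas in Section~\ref{sec:lemmas} and deduce the positive results in Section~\ref{sec:proofs}.

\subsection{Notation}

The symbols $V,M,r,N,k$ keep the above meanings throughout. The {\em support} $\supp(\alpha)$ of a word $\alpha$ is its set of letters. We write $r_M$ and $\cl_M$ for rank and closure in $M$, and say that $X$ {\em spans} $Y$ if $Y\subseteq\cl_M(X)$. The uniform matroid of rank $r$ on $n$ elements is $U_n^r$. Other terminology is that of \cite{Oxley}. We will use the following standard facts without comment.
\begin{itemize}
\item If $C$ is a circuit, $e\in C$, and a flat contains $C-e$, then it contains $e$.
\item A set $G\subseteq V\sm X$ is a flat of $M/X$ if and only if $G\cup X$ is a flat of $M$. In particular, $X$ is a flat of $M$ if and only if $M/X$ is loopless.
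\item If a circuit $C$ of $M$ is not contained in $X$, then $C\sm X$ is dependent in $M/X$.
\end{itemize}

\section{Further Properties and Main Results}\label{sec:properties}

All the properties in this section, and their names, are taken from \cite{JT}.

\subsection{Abstract multilinearity}

Each of the next four properties requires that $N$ respects loops and that the stated condition holds for every $\tau\in\sym_{k-1}(V\sm L_M)$.

\begin{description}
\item[Multilinearity:] $N_\tau=M$.
\item[Circuit Multilinearity:] Every circuit of $M$ is a circuit of $N_\tau$.
\item[Strong Order Multilinearity (SOM):] $\cl_M(X)\subseteq\cl_{N_\tau}(X)$ for all $X\subseteq V$.
\item[Weak Order Multilinearity (WOM):] Every base of $M$ spans $N_\tau$.
\end{description}

The last two conditions are written in \cite{JT} as $M^*\preceq_{\rm s}N_\tau^*$ and $M^*\preceq_{\rm w}N_\tau^*$. The former says that $N_\tau$ is a quotient of $M$, which is equivalent to our closure condition, see \cite[Section 7.3]{Oxley}. The latter says that independent sets of $M^*$ are independent in $N_\tau^*$, which becomes our spanning condition on taking complements.

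We will use SOM and WOM through the statement
\begin{equation}\label{eq:mult}
\tau\cdot\cl_M(X)\subseteq\cl_N(\tau\cdot X)\quad\text{for all }\tau\in\sym_{k-1}(V).
\end{equation}
For $X=\emptyset$ this says that $N$ respects loops, and in that case the inclusion is automatic whenever $\tau$ contains a loop of $M$. Hence SOM means that (\ref{eq:mult}) holds for every $X\subseteq V$, and WOM means that it holds whenever $X$ is empty or a base of $M$. For $k\geq2$ the definitions give
\begin{equation}\label{eq:chain}
\begin{split}
\text{Symmetric Q-power}&\Rightarrow\text{Multilinearity}\\
&\Rightarrow\text{Circuit Multilinearity}\Rightarrow\text{SOM}\Rightarrow\text{WOM}.
\end{split}
\end{equation}

\subsection{Subspace properties}

Two more properties concern the sets $\gen{X}$. The second contains the SP-rank Property as the case $X=V$.

\begin{description}
\item[Closure Property:] $\gen{X}$ spans $\gen{\cl_M(X)}$ in $N$ for every $X\subseteq V$.
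\item[Strong SP-rank Property:] Every $X\subseteq V$ satisfies
\begin{equation}\label{eq:strong}
r_N(\gen{X})=\binom{r+k-1}{k}-\binom{r-r_M(X)+k-1}{k}.
\end{equation}
\end{description}

\subsection{Statements of main results}

Theorems~\ref{thm:2} to~\ref{thm:k_weak} are due to Jackson and Tanigawa, and carry the same numbers in \cite{JT}. The first contains Conjecture~\ref{conj:mason} for $k=2$.

\begin{theorem}\label{thm:2}
When $k=2$, the following conditions on $N$ are equivalent:
\begin{enumerate}[(i)]
\item being a second symmetric power of $M$;
\item the SP-rank Property and Multilinearity;
\item the SP-rank Property and Circuit Multilinearity;
\item the SP-rank Property and SOM;
\item the Flat Property and SOM.
\end{enumerate}
\end{theorem}

The second describes Lov\'asz's family and shows that it is strictly larger.

\begin{theorem}\label{thm:2_weak}
(a) When $k=2$, the following conditions on $N$ are equivalent:
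\begin{enumerate}[(i)]
\item the SP-rank Property and the Flat Property;
\item the Flat Property and WOM;
\item the Strong SP-rank Property and WOM;
\item the SP-rank Property, the Closure Property and WOM.
\end{enumerate}
(b) These conditions do not imply Multilinearity.
\end{theorem}

The next two theorems deal with arbitrary $k$.

\begin{theorem}\label{thm:k}
(a) For every $k\geq2$, the SP-rank Property and SOM together imply Multilinearity and the Flat, Strong SP-rank and Closure Properties.\\[1mm]
(b) For every $k\geq 3$, each free matroid with at least three elements has a $k$-th symmetric quasi-power with the Flat Property but without the SP-rank Property.
\end{theorem}

\begin{theorem}\label{thm:k_weak}
For every $k\geq2$, the following conditions on $N$ are equivalent, and they imply the Flat Property:
\begin{enumerate}[(i)]
\item the Strong SP-rank Property and WOM;
\item the SP-rank Property, the Closure Property and WOM.
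\end{enumerate}
\end{theorem}

For uniform matroids, Jackson and Tanigawa proved the conjecture when $k=3$ and $M$ is not free, and disproved it when $k=4$ and $M=U_n^{n-1}$ with $n\geq4$, see \cite[Theorems 2.5 and 4.3]{JT}. Both results, and Theorem~\ref{thm:k}(b), are special cases of the following theorem. Together with Theorem~\ref{thm:k}(a), it shows that the conjecture holds for $U_n^r$ with $r\geq3$ precisely when $k\leq n-r+2$.

\begin{theorem}\label{thm:uniform}
Suppose $M=U_n^r$.\\[1mm]
(a) If $2\leq k\leq n-r+2$, then the Flat Property and WOM together imply the SP-rank Property.\\[1mm]
(b) If $r\geq3$ and $k\geq n-r+3$, then $M$ has a $k$-th symmetric quasi-power with the Flat Property but without the SP-rank Property.
\end{theorem}

Our last result confirms a possibility raised in \cite[Section 7.1]{JT}: the conjecture holds for all connected matroids when $k=3$. It is not used in the other proofs.

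\begin{theorem}\label{thm:connected}
If $M$ is connected and $k=3$, then the Flat Property and WOM together imply the SP-rank Property.
\end{theorem}

\section{Counterexamples}\label{sec:counter}

\subsection{\boldmath Counterexample to Multilinearity for $k=2$}

Three letters are enough to separate Lov\'asz's family from the second symmetric powers.

\begin{proof}[Proof of Theorem~\ref{thm:2_weak}(b)]
Let $M$ be the rank two matroid on $\{a,b,c\}$ in which $a,b$ are parallel and $c$ is a coloop. Let $N$ be the rank three matroid in which $cc$ is a coloop and the other five words form a rank two matroid with parallel classes $\{aa\}$, $\{ab\}$, $\{bb\}$ and $\{ac,bc\}$. The proper flats of $M$ are $\emptyset$, $\{a,b\}$ and $\{c\}$. The corresponding sets $\gen{F}$ are $\emptyset$, $\sym_2(V)-cc$ and $\{ac,bc,cc\}$, and each is a flat of $N$. So $N$ has the SP-rank and Flat Properties. Multilinearity fails because $a\cdot\{a,b\}$ is independent.
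\end{proof}

\subsection{\boldmath Counterexamples to Mason's conjecture for $k\geq3$}

We start with a linear symmetric power of $U_n^r$ and impose one additional linear relation.

\begin{proof}[Proof of Theorems~\ref{thm:uniform}(b) and~\ref{thm:k}(b)]
The second statement is the case $r=n$ of the first. Let $R=\R[t_1,\dots,t_r]$ and let $R_j$ be its space of forms of degree $j$. Choose $n+1$ linear forms, $y$ and $x_v$ for $v\in V$, any $r$ of which are linearly independent. For a word $\alpha=v_1\cdots v_j$ put $x_\alpha=x_{v_1}\cdots x_{v_j}$. Let $d=n-r+2$, so that $k>d$, and put
\[
f=y^{k-d}\sum_{D\subseteq V,\ |D|=d}\ \prod_{v\in D}x_v .
\]
Let $N$ be the matroid on $\sym_k(V)$ represented by the images of the forms $x_\alpha$ in the vector space $R_k/\R f$.

The proper flats of $M$ are the sets $F$ with $|F|<r$. For such a set, $R^F=R/(x_v:v\in F)$ is a polynomial ring in which $y$ and the $x_v$ with $v\notin F$ are nonzero linear forms. If $|F|=r-1$ then every $D$ meets $F$, and if $|F|=r-2$ then exactly one $D$ avoids $F$. Any smaller $F$ is contained in a set of size $r-2$. Hence
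\begin{equation}\label{eq:f}
f\neq0\text{ in }R^F\quad\text{if and only if}\quad|F|\leq r-2.
\end{equation}

In particular $f\neq0$ in $R$. The forms $x_\alpha$ span $R_k$, so $\rank N=\binom{r+k-1}{k}-1$ and the SP-rank Property fails.

Since $r\geq3$, (\ref{eq:f}) also shows that no $x_v$ divides $f$. Thus, if $\alpha$ has length $i$ with $1\leq i\leq k-1$, multiplication by $x_\alpha$ is an injective linear map from $R_{k-i}$ to $R_k/\R f$. So $N_\alpha$ is the matroid represented by the forms $x_\beta\in R_{k-i}$. This does not depend on $\alpha$ and equals $M$ when $i=k-1$. Hence $N$ is a symmetric quasi-power of $M$.

Finally, suppose that $F$ is a proper flat of $M$ and that $\gen{F}$ spans a word $\alpha\in\sym_k(V\sm F)$. Then $x_\alpha=cf$ in $R^F$ for some $c\in\R$. As $x_\alpha\neq0$ in $R^F$, (\ref{eq:f}) gives $|F|\leq r-2$. Now $y$ divides $x_\alpha$ in $R^F$, so by unique factorisation it is proportional in $R^F$ to some $x_u$ with $u\notin F$. This gives a linear dependence among $y$, $x_u$ and the $x_v$ with $v\in F$, which is impossible because $|F|+2\leq r$. Hence $N$ has the Flat Property.
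\end{proof}

When $r=n$, $x_v=t_v$ and $y=t_1+\dots+t_n$, the only circuit of $N$ is the set of words with at least two distinct letters. In this case $N^*$ is the example of \cite[Theorem 4.1]{JT}.

\section{Bases, cancellation and contraction}\label{sec:lemmas}

The first two lemmas concern $\sym_k(B)$ for a base $B$ of $M$. The other two allow us to pass to minors of $N$.

\subsection{Words over a base}

\begin{lemma}\label{lem:span}
Suppose $N$ satisfies WOM and $B$ is a base of $M$. Then $X\cdot\sym_{k-1}(B)$ spans $\gen{X}$ for every $X\subseteq V$, and $\sym_k(B)$ spans $N$. Consequently, $N$ has the SP-rank Property if and only if $\sym_k(B)$ is independent.
\end{lemma}
\begin{proof}
By (\ref{eq:mult}), the sets $A\cdot V$ and $A\cdot B$ have the same closure for every $A\subseteq\sym_{k-1}(V)$. So we can replace the factors $V$ by $B$, one at a time, in the products $X\cdot V\cdots V$ and $V\cdots V$ without changing their closures. The last assertion follows since $|\sym_k(B)|=\binom{r+k-1}{k}$.
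\end{proof}

\begin{lemma}\label{lem:indep}
Suppose $k=2$, $N$ has the Flat Property and $B$ is a base of $M$. Then $\sym_2(B)$ is independent in $N$.
\end{lemma}
\begin{proof}
Suppose $C\subseteq\sym_2(B)$ is a circuit. Choose $\alpha\in C$ with minimal support, and let $F=\cl_M(B\sm\supp(\alpha))$. A word of length two is determined by its support, so every other word of $C$ has a letter in $B\sm\supp(\alpha)$. Thus the flat $\gen{F}$ contains $C-\alpha$. It does not contain $\alpha$, since $B$ is independent. This is a contradiction.
\end{proof}

These two lemmas already show that a second symmetric quasi-power with the Flat Property has the SP-rank Property.

\subsection{Cancellation and contraction}

\begin{lemma}\label{lem:cancel}
Suppose $N$ satisfies WOM and the SP-rank Property. Then every base of $M$ is a base of $N_\tau$, for all $\tau\in\sym_{k-1}(V\sm L_M)$. In particular, if $M$ is loopless then so is $N$.
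\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being given by Lemma~\ref{lem:span}. For $k\geq2$, write $\tau=v\cdot\sigma$ and choose a base $B$ of $M$ containing $v$. The matroid $N_v$ inherits WOM from $N$ by (\ref{eq:mult}). By Lemma~\ref{lem:span}, $\sym_k(B)$ is independent in $N$, and hence so is its subset $v\cdot\sym_{k-1}(B)$. The same lemma now shows that $N_v$ has the SP-rank Property. Since $N_\tau=(N_v)_\sigma$, the first assertion follows by induction. The second holds because each element of a loopless matroid lies in a base.
\end{proof}

For $F\subseteq V$, the ground set of $N/\gen{F}$ is $\sym_k(V\sm F)$, so we can consider its properties with respect to $M/F$.

\begin{lemma}\label{lem:contract}
Let $F$ be a flat of $M$. If $N$ satisfies WOM, respectively the Flat Property, then so does $N/\gen{F}$ with respect to $M/F$.
\end{lemma}
\begin{proof}
Suppose $N$ satisfies WOM. There are no loops of $M/F$ to respect. If $B$ is a base of $M/F$ and $\tau\in\sym_{k-1}(V\sm F)$, then $B\cup F$ spans $M$, so $\tau\cdot(B\cup F)$ spans $\tau\cdot V$ in $N$. As $\tau\cdot F\subseteq\gen{F}$, the set $\tau\cdot B$ spans $\tau\cdot(V\sm F)$ in $N/\gen{F}$.

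Suppose $N$ has the Flat Property and $G$ is a flat of $M/F$. Then $\gen{F\cup G}$ is a flat of $N$, so $\gen{F\cup G}\sm\gen{F}=G\cdot\sym_{k-1}(V\sm F)$ is a flat of $N/\gen{F}$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

The negative statements were proved in Section~\ref{sec:counter}. For the positive ones, we treat arbitrary $k$ first and then specialise.

\subsection{Proof of Theorem~\ref{thm:k_weak}}

Suppose (i) holds. Then $\gen{X}$ and $\gen{\cl_M(X)}$ have the same rank for every $X\subseteq V$, and (ii) follows.

Suppose (ii) holds, and let $X\subseteq V$. Extend a base $I$ of $M|_X$ to a base $B$ of $M$. By Lemma~\ref{lem:span}, the set
\[
I\cdot\sym_{k-1}(B)=\sym_k(B)\sm\sym_k(B\sm I)
\]
is independent and spans $\gen{I}$. By the Closure Property it is therefore a base of $N|_{\gen{X}}$. Counting its elements gives (\ref{eq:strong}), and so (i) holds.

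Finally, assume (i) and let $F$ be a flat of $M$. With respect to the loopless matroid $M/F$, the matroid $N/\gen{F}$ has the SP-rank Property by (\ref{eq:strong}) and satisfies WOM by Lemma~\ref{lem:contract}. Hence $N/\gen{F}$ is loopless by Lemma~\ref{lem:cancel}, that is, $\gen{F}$ is a flat of $N$. \qed

\subsection{Proof of Theorem~\ref{thm:k}(a)}

Taking the union of (\ref{eq:mult}) over all $\tau$ gives the Closure Property. Theorem~\ref{thm:k_weak} then gives the Strong SP-rank and Flat Properties. Let $\tau\in\sym_{k-1}(V\sm L_M)$. Independent sets of $M$ are independent in $N_\tau$ by Lemma~\ref{lem:cancel}, and dependent sets of $M$ are dependent in $N_\tau$ by SOM. So $N_\tau=M$, and Multilinearity holds. \qed

\subsection{Proofs of Theorems~\ref{thm:2} and~\ref{thm:2_weak}(a)}

\subsubsection*{Proof of Theorem~\ref{thm:2}}

Conditions (i) and (ii) are the same when $k=2$, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) by (\ref{eq:chain}). Theorem~\ref{thm:k}(a) shows that (iv) implies both (ii) and (v). Lemmas~\ref{lem:span} and~\ref{lem:indep} show that (v) implies (iv). \qed

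\subsubsection*{Proof of Theorem~\ref{thm:2_weak}(a)}

Theorem~\ref{thm:k_weak} gives (iv)$\Leftrightarrow$(iii)$\Rightarrow$(ii), and Lemmas~\ref{lem:span} and~\ref{lem:indep} give (ii)$\Rightarrow$(i). We assume (i) and prove (iii).

Let $X\subseteq V$ and $F=\cl_M(X)$, and extend a base $I$ of $M|_X$ to a base $B$ of $M$. By Lemma~\ref{lem:contract}, we can apply Lemma~\ref{lem:indep} to both $N$ and $N/\gen{F}$. This gives
\[
|I\cdot B|\leq r_N(\gen{X})\leq r_N(\gen{F})\leq\binom{r+1}{2}-\binom{r-|I|+1}{2}=|I\cdot B|,
\]
so the Strong SP-rank Property holds. In particular, $N$ respects loops, and $v\cdot V$ has rank $r$ for each non-loop $v$.

To obtain WOM, it now suffices to show that $v\cdot B$ is independent for every non-loop $v$ and every base $B$. Choose $b\in B$ such that $B-b+v$ is a base, taking $b=v$ if $v\in B$. Then $v\cdot(B-b)$ is independent by Lemma~\ref{lem:indep}. The flat $\gen{\cl_M(B-b)}$ contains this set but not $vb$, so $v\cdot B$ is independent. \qed

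\subsection{Proof of Theorem~\ref{thm:uniform}(a)}

By Lemma~\ref{lem:span}, it suffices to show that the Flat Property alone implies $\rank N\geq\binom{r+k-1}{k}$ when $2\leq k\leq n-r+2$. We use induction on $n$, separating the words which contain a fixed letter from the rest, as is done for $k=3$ in \cite[Lemma 6.2]{JT}. The bound is trivial for $r=0$ and follows from Lemma~\ref{lem:indep} for $k=2$. So assume $r\geq1$ and $k\geq3$. Then $n>r$.

Fix $v\in V$. Each proper flat $F$ of $M\sm v=U_{n-1}^r$ is a flat of $M$ avoiding $v$, and $v\cdot\beta\in\gen{F}$ exactly when $\beta$ has a letter in $F$. Hence the restriction of $N_v$ to $\sym_{k-1}(V-v)$ has the Flat Property with respect to $M\sm v$. By induction, $r_N(\gen{v})\geq\binom{r+k-2}{k-1}$. If $r=1$, this is the required bound. Otherwise $\{v\}$ is a flat and $M/v=U_{n-1}^{r-1}$, so Lemma~\ref{lem:contract} and induction give
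\[
\rank N=r_N(\gen{v})+\rank(N/\gen{v})\geq\binom{r+k-2}{k-1}+\binom{r+k-2}{k}.
\]
The right hand side equals $\binom{r+k-1}{k}$. \qed

\subsection{Proof of Theorem~\ref{thm:connected}}

We need a base whose elements can each be contracted without destroying connectivity. Its existence follows by duality from Oxley's results on minimally connected matroids~\cite[Section 2]{Ox81}. We include a proof for completeness.

\begin{lemma}\label{lem:goodbase}
Suppose $M$ is connected and $r\geq2$. Then $M$ has a base $B$ such that $M/\cl_M(v)$ is connected for every $v\in B$.
\end{lemma}
\begin{proof}
Parallel copies of elements affect neither the hypothesis nor the conclusion, so we may assume that $M$ is simple. If the lemma fails, there is a hyperplane $H$ such that $M/v$ is disconnected for all $v\notin H$. Choose $v\notin H$ and a component $X$ of $M/v$ with $|X|$ as small as possible, and put $Y=V\sm X$. Then $v\in Y$ and
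\[
r_M(X+v)+r_M(Y)=r+1.
\]
Since $M$ is connected, $r_M(X)+r_M(Y)>r$. Hence $v\in\cl_M(X)$, and so there is an element $u\in X\sm H$.

The restriction $M|_Y$ is connected. Indeed, if it had a component $Z$ avoiding $v$, then submodularity would give
\[
r_M(Z)+r_M(V\sm Z)\leq r_M(Z)+r_M(Y\sm Z)+r_M(X+v)-1=r,
\]
and $M$ would be disconnected. Also $u\notin\cl_M(Y)$, because $u$ is a non-loop in the component $X$ of $M/v$. Hence $(M/u)|_Y=M|_Y$, and $Y$ lies in one component of $M/u$. Any other component of $M/u$ is contained in $X-u$, contrary to the choice of $v$ and $X$.
\end{proof}

We prove Theorem~\ref{thm:connected} by induction on $r$. By Lemma~\ref{lem:span}, it suffices to find a base $B$ for which $\sym_3(B)$ is independent. This is trivial when $r=0$. When $r\geq1$, $M$ is loopless, and hence so is $N$ by the Flat Property. This settles the case $r=1$. Let $r\geq2$, take $B$ as in Lemma~\ref{lem:goodbase}, and suppose that $C\subseteq\sym_3(B)$ is a circuit.

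Let $v\in B$ and $F=\cl_M(v)$. By Lemma~\ref{lem:contract} and induction, $N/\gen{F}$ has the SP-rank Property, so $\sym_3(B-v)$ is independent in $N/\gen{F}$ by Lemma~\ref{lem:span}. Its subset $C\sm\gen{F}$ must therefore be empty. Thus every word of $C$ contains every letter of $B$. Since $|C|\geq2$, this forces $B=\{a,b\}$ and $C=\{aab,abb\}=ab\cdot B$.

As $M$ is connected of rank two, it has an element $c$ outside $\cl_M(a)\cup\cl_M(b)$. By WOM, $C$ spans $abc$. Since $C$ has rank one and $abc$ is not a loop, $abc$ spans $C$. But the flat $\gen{\cl_M(c)}$ contains $abc$ and is disjoint from $C$, a contradiction. \qed

\section{Concluding Remarks}

The proof of Lemma~\ref{lem:indep} explains why second powers are special. For any $k$, it shows that if $N$ has the Flat Property, then a word of minimal support in a circuit $C\subseteq\sym_k(B)$ shares its support with another word of $C$. This cannot happen when $k=2$. When $k=3$ the only such pairs have the form $aab,abb$, and Theorem~\ref{thm:connected} shows that connectivity and WOM rule them out. Connectivity is not sufficient when $k\geq4$, by Theorem~\ref{thm:uniform}(b). It would be interesting to find a condition on $M$ which implies Conjecture~\ref{conj:mason} for a given $k$, and which extends both Theorem~\ref{thm:uniform}(a) and Theorem~\ref{thm:connected}.

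\end{document}
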